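# Adjacent vertex distinguishing total colourings of graphs of arbitrary degeneracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Behera, Francis and Pallathumadam proved that every 3-degenerate graph of maximum degree $\Delta$ has an adjacent vertex distinguishing (AVD) total colouring with $\Delta+3$ colours. We treat every degeneracy and obtain the optimal number of colours. Let $G$ be $s$-degenerate and let $p$ be the least prime greater than $s$. We show that $\max\{\Delta+2,\ s+p+1\}$ colours suffice. When $\Delta\ge s+p=(2+o(1))s$, the minimum is $\Delta+2$ if two vertices of maximum degree are adjacent, and $\Delta+1$ otherwise. The method also applies to neighbour sum distinguishing colourings and to list edge and list total colourings.

## 1. Introduction

Graphs are finite and simple, $\Delta$ is the maximum degree, and $[k]=\{1,\dots,k\}$. A graph is *$s$-degenerate* if every nonempty subgraph has a vertex of degree at most $s$.

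A *total $k$-colouring* is a map $\phi:V(G)\cup E(G)\to[k]$ that gives different colours to adjacent or incident elements. The *colour set* of a vertex $v$ is
$$C(v)=\{\phi(v)\}\cup\{\phi(vw):vw\in E(G)\}.$$
The colouring is *AVD* if $C(u)\ne C(v)$ for every edge $uv$. It is *neighbour sum distinguishing* if $C(u)$ and $C(v)$ have different sums for every edge $uv$. The least $k$ for which such colourings exist are denoted $\chi''_a(G)$ and $\chi''_\Sigma(G)$.

Put $\Delta^*=\Delta+2$ if two vertices of degree $\Delta$ are adjacent, and $\Delta^*=\Delta+1$ otherwise. In a total $(\Delta+1)$-colouring every vertex of degree $\Delta$ sees all the colours. Hence
$$\Delta^*\le\chi''_a(G)\le\chi''_\Sigma(G).\tag{1}$$
Zhang et al. [15] conjectured that $\chi''_a(G)\le\Delta+3$ for every graph. Pilśniak and Woźniak [13] conjectured the same for $\chi''_\Sigma$.

### Previous results

- Miao, Shi, Hu and Luo [11] proved that 2-degenerate graphs satisfy $\chi''_a\le\max\{\Delta+2,6\}$, with $\chi''_a=\Delta^*$ when $\Delta\ge5$.
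- Behera, Francis and Pallathumadam [3] proved that 3-degenerate graphs satisfy $\chi''_a\le\Delta+3$.
- For $s$-degenerate graphs, Yao, Yu, Wang and Xu [14] proved $\chi''_\Sigma\le\Delta+s+1$ when $s\le8$ and $\Delta\ge2s$, or when $s\ge9$ and $\Delta\ge\frac52s-5$.
- For graphs of treewidth $\ell\ge3$, Han, Lu, Luo and Miao [8] proved $\chi''_\Sigma\le\Delta+\ell-1$ when $\Delta\ge2\ell+3$. They found the exact value when $\ell=3$ and $\Delta\ge9$.
- For all graphs, Coker and Johannson [6] proved $\chi''_a\le\Delta+C$ for a large absolute constant $C$.
- Without any distinguishing condition, Isobe, Zhou and Nishizeki [9] proved that $s$-degenerate graphs with $\Delta\ge4s+3$ have total $(\Delta+1)$-colourings.

We know of no earlier proof of the AVD conjecture for $s$-degenerate graphs for any $s\ge4$, even when $\Delta$ is assumed large in terms of $s$.

### New results

Throughout, $s\ge1$ and **$p$ is the least prime greater than $s$**. Bertrand's postulate gives $s+p\le3s$, and [2] gives $s+p=2s+O(s^{0.525})$.

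**Theorem 1.** *Let $G$ be $s$-degenerate and let $k\ge\max\{\Delta+1,\ s+p+1\}$. Then $G$ has a total $k$-colouring in which adjacent vertices have different colour sets unless both have degree $k-1$.*

Together with (1), this immediately gives the following.

**Corollary 2.** *Every $s$-degenerate graph $G$ satisfies*
$$\chi''_a(G)\le\max\{\Delta+2,\ s+p+1\}.$$
*In particular, the AVD conjecture holds for $G$ if $\Delta\ge s+p-2$. If $\Delta\ge s+p$, then $\chi''_a(G)=\Delta^*$.*

The first thresholds are as follows.

| Degeneracy | $\chi''_a\le\Delta+3$ | $\chi''_a\le\Delta+2$ | $\chi''_a=\Delta^*$ |
|---|---|---|---|
| 3 | $\Delta\ge6$ | $\Delta\ge7$ | $\Delta\ge8$ |
| 4 | $\Delta\ge7$ | $\Delta\ge8$ | $\Delta\ge9$ |
| 5 | $\Delta\ge10$ | $\Delta\ge11$ | $\Delta\ge12$ |
| 6 | $\Delta\ge11$ | $\Delta\ge12$ | $\Delta\ge13$ |

For $s=2$, Corollary 2 is the theorem of [11]. For $s=3$ it improves the bound of [3] for every $\Delta\ge7$ and gives the exact value for every $\Delta\ge8$. It does not reprove the cases $\Delta\le5$ of [3], and it does not settle the conjecture for 4-degenerate graphs with $\Delta\in\{5,6\}$.

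The degree threshold for the exact value is optimal up to a factor $2+o(1)$. Indeed, for even $s$ the graph $K_{s+1}$ is $s$-degenerate, has $\Delta=s$, and needs $\Delta+3$ colours [15].

The same method proves two further theorems.

**Theorem 3.** *Every $s$-degenerate graph $G$ satisfies $\chi''_\Sigma(G)\le\max\{\Delta^*,\ 2s+p\}$. In particular, $\chi''_\Sigma(G)=\Delta^*$ if $\Delta\ge2s+p-1$.*

Write $\chi'_\ell$ for the list chromatic index and $\chi''_\ell$ for the list total chromatic number.

**Theorem 4.** *If $G$ is $s$-degenerate and $\Delta\ge s+p-1$, then $\chi'_\ell(G)=\Delta$ and $\chi''_\ell(G)=\Delta+1$.*

Theorem 4 lowers the threshold $4s+3$ of [9] to $(2+o(1))s$ and extends the conclusion to lists. In general, the list total chromatic number can exceed the total chromatic number [12]. Since planar graphs are 5-degenerate, Theorem 4 covers planar graphs with $\Delta\ge11$. Borodin, Kostochka and Woodall [5] proved this for $\Delta\ge12$.

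### Method and credit

We follow a degeneracy ordering and colour each vertex together with its edges to later vertices. The difficulty is that the later neighbours may all forbid the same few colours. We prevent this by keeping a certain antisymmetrised polynomial nonzero.

A theorem of Glynn [7] shows that this polynomial is nonzero at the start. The idea of maintaining such a condition one block at a time is used by Bollen and Draisma [4] for the online version of Rota's basis conjecture. Our final count extends an observation used in [3, Lemma 1], that each neighbour rules out at most one colour for a vertex.

## 2. Glynn's nonvanishing theorem

From now on, put
$$n=p-1\ge s,\qquad I=\{0,1,\dots,n-1\}.$$
We work with real polynomials in variables $x_e$, where $e$ ranges over a finite linearly ordered set $\Omega$. Call a polynomial *reduced* if its degree in each variable is at most $n-1$.

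For $A\subseteq\Omega$, define
$$\operatorname{Alt}_A f=\sum_{\sigma\in\operatorname{Sym}(A)}\operatorname{sgn}(\sigma)\,\sigma f,$$
where $\sigma$ permutes the variables indexed by $A$. These operators preserve reducedness, and operators for disjoint sets commute.

If $|A|=n$, identify $A$ with $I$ in increasing order, so that every bijection $\alpha:A\to I$ has a sign. The Vandermonde polynomial of $A$ is
$$V_A=\prod_{\substack{e,e'\in A\\ e<e'}}(x_{e'}-x_e)=\sum_{\alpha:A\to I\text{ bijective}}\operatorname{sgn}(\alpha)\prod_{e\in A}x_e^{\alpha(e)}.$$
For any map $\alpha:A\to I$,
$$\operatorname{Alt}_A\prod_{e\in A}x_e^{\alpha(e)}=\begin{cases}\operatorname{sgn}(\alpha)V_A&\text{if $\alpha$ is bijective,}\\0&\text{otherwise.}\end{cases}\tag{2}$$
Consequently, if $|A|=n$ and $f$ is reduced, then
$$\operatorname{Alt}_A f=g\,V_A,\quad\text{where $g$ is reduced and involves no variable of $A$.}\tag{3}$$

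The next lemma is a form of Glynn's theorem [7]. See [10] for references to other proofs. We include a proof for completeness.

**Lemma 5.** *Let $D_1,\dots,D_N$ and $W_1,\dots,W_N$ be two partitions of $\Omega$ into sets of size $n=p-1$, and let $Q=\prod_jV_{W_j}$. Then*
$$\operatorname{Alt}_{D_1}\cdots\operatorname{Alt}_{D_N}Q=\gamma\prod_iV_{D_i}$$
*for a nonzero integer $\gamma$.*

*Proof.* Let $\mathcal A$ be the set of maps $\alpha:\Omega\to I$ that are bijective on every $D_i$ and every $W_j$. Expanding $Q$ and applying (2) gives the identity with
$$\gamma=\sum_{\alpha\in\mathcal A}\ \prod_i\operatorname{sgn}(\alpha|_{D_i})\prod_j\operatorname{sgn}(\alpha|_{W_j}).$$
We show that $p\nmid\gamma$.

*Step 1: rewriting the signs.* Define $i(e)$ and $j(e)$ by $e\in D_{i(e)}\cap W_{j(e)}$. For $\alpha\in\mathcal A$ and $t\in I$, the pairs $(i(e),j(e))$ with $\alpha(e)=t$ form the graph of a permutation $\pi_t^\alpha$ of $[N]$.

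Consider the bijections $\Omega\to[N]\times I$ given by
$$a_\alpha(e)=(i(e),\alpha(e)),\qquad b_\alpha(e)=(j(e),\alpha(e)).$$
Define $a_0$ and $b_0$ in the same way, replacing $\alpha(e)$ by the position of $e$ in $D_{i(e)}$ and in $W_{j(e)}$ respectively. The summand of $\gamma$ indexed by $\alpha$ is
$$\operatorname{sgn}(a_\alpha a_0^{-1})\operatorname{sgn}(b_\alpha b_0^{-1})=\operatorname{sgn}(b_0a_0^{-1})\operatorname{sgn}(b_\alpha a_\alpha^{-1}).$$
The first factor on the right does not depend on $\alpha$. The permutation $b_\alpha a_\alpha^{-1}$ sends $(i,t)$ to $(\pi_t^\alpha(i),t)$. Hence $\gamma=\pm\Gamma$, where
$$\Gamma=\sum_{\alpha\in\mathcal A}\prod_{t\in I}\operatorname{sgn}(\pi_t^\alpha).$$

*Step 2: $\Gamma$ as a derivative.* Let $Z=(z_{ij})$ be an $N\times N$ matrix of indeterminates, let $\delta=\det Z$, and let $\partial_{ij}=\partial/\partial z_{ij}$. We claim that
$$\Gamma=\Big(\prod_{e\in\Omega}\partial_{i(e)j(e)}\Big)\delta^n.\tag{4}$$
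By the product rule, the right side is a sum over all maps $\alpha:\Omega\to I$ distributing the derivatives among the $n$ factors $\delta$. Since $\delta$ is linear in each row and each column, a term vanishes unless $\alpha$ is injective on every $D_i$ and $W_j$, that is, unless $\alpha\in\mathcal A$. In that case factor $t$ becomes $\operatorname{sgn}(\pi_t^\alpha)$. This proves (4).

*Step 3: reduction modulo $p$.* Work in the field $\mathbb F_p(z_{ij})$, where $n=-1$, and put $Y=Z^{-1}$. The standard formulas $\partial_{ij}\delta=\delta Y_{ji}$ and $\partial_{i'j'}Y_{ji}=-Y_{ji'}Y_{j'i}$ give
$$\partial_{i'j'}\partial_{ij}\,\delta^n=\delta^n\,(Y_{ji}Y_{j'i'}+Y_{ji'}Y_{j'i}).$$
This is symmetric in $j$ and $j'$. Since derivatives commute, we may therefore permute the column indices in (4) arbitrarily without changing the value modulo $p$.

Each row index and each column index occurs $n$ times in (4). The coefficient of $\prod_i z_{ii}^n$ in $\delta^n$ is $1$. Thus
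$$\Gamma\equiv\Big(\prod_i\partial_{ii}^{\,n}\Big)\delta^n=(n!)^N\not\equiv0\pmod p.\qquad\square$$

## 3. Colouring the edges one vertex at a time

Let $G$ be $s$-degenerate. Order its vertices so that each has at most $s$ earlier neighbours. The edges from $v$ to earlier vertices are its *back edges*, and its other edges are its *forward edges*. Let $b(v)$ and $m(v)$ be their respective numbers, so $b(v)\le s\le n$. Put
$$t(v)=\max\{m(v),n\}.$$

### The blocks

Split the forward edges of each vertex $v$ into $\lfloor m(v)/n\rfloor$ *full* pieces of size $n$ and at most one nonempty *short* piece of size less than $n$. These pieces partition $E(G)$. The sets of back edges of the vertices give a second partition of $E(G)$ into sets of size at most $n$, some possibly empty.

Append empty sets to one of these two lists so that both have the same length $N$. Introduce $nN-|E(G)|$ new *dummy* elements. In each list, distribute all the dummies so that every set reaches size $n$. We obtain a set $\Omega\supseteq E(G)$ with two partitions into $n$-sets:

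- the *blocks* $D_1,\dots,D_N$, which come from the forward pieces;
- the sets $W_1,\dots,W_N$, which come from the sets of back edges.

Number the blocks so that those consisting only of dummies come first. The others follow in the order of their vertices, and at each vertex the short piece comes first.

Let $Q=\prod_jV_{W_j}$. This polynomial is reduced, and it is divisible by $x_e-x_{e'}$ whenever $e$ and $e'$ are distinct back edges of the same vertex.

### The procedure

**Proposition 6.** *There is a procedure that visits the vertices in order and acts as follows. At $v$ it offers a family $\mathcal F_v$ of $m(v)$-element subsets of $\mathbb R$, which may depend on earlier choices. We choose any $S\in\mathcal F_v$, and the procedure colours the forward edges of $v$ bijectively with $S$. Whatever choices we make, the following hold at every $v$.*

*(a) The back edges of $v$ have distinct colours.*

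*(b) Every set of at least $t(v)$ reals contains a member of $\mathcal F_v$.*

*(c) If $S\in\mathcal F_v$, $y\in S\subseteq T$ and $|T|\ge t(v)+1$, then $(S\setminus\{y\})\cup\{y'\}\in\mathcal F_v$ for some $y'\in T\setminus S$.*

*Proof.* We substitute real values for the variables of $Q$, one block at a time. For $e\in E(G)$, the value of $x_e$ is the colour of $e$.

Let $f_i$ be the reduced polynomial that remains just before block $D_i$ is treated. We maintain
$$\operatorname{Alt}_{D_i}\cdots\operatorname{Alt}_{D_N}f_i\ne0.\tag{5}$$
For $i=N+1$ this means that $f_{N+1}$ is a nonzero constant. Lemma 5 gives (5) for $f_1=Q$. Condition (5) implies $f_i\ne0$, which gives (a).

*Treating one block.* Assume (5) for some $i\le N$. By (3),
$$\operatorname{Alt}_{D_{i+1}}\cdots\operatorname{Alt}_{D_N}f_i=h\prod_{j>i}V_{D_j},$$
where $h$ is a reduced polynomial in the variables of $D_i$. By (5), $\operatorname{Alt}_{D_i}h\ne0$. Substituting for the variables of $D_i$ commutes with the later operators. So **any substitution at which $h$ is nonzero preserves (5)**.

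Let $A=D_i\cap E(G)$ and $r=|A|$. Since $\operatorname{Alt}_{D_i}\operatorname{Alt}_A=r!\operatorname{Alt}_{D_i}$, we have $\operatorname{Alt}_Ah\ne0$. Fix real values for the dummy variables of $D_i$ so that $\operatorname{Alt}_Ah$ becomes a nonzero polynomial $\omega$ in the $r$ variables of $A$. If $r=0$, this completes the treatment of the block.

Otherwise, $\omega$ is reduced and alternating, so it vanishes whenever two arguments coincide. Call an $r$-set $\{c_1,\dots,c_r\}\subseteq\mathbb R$ *admissible* if $\omega(c_1,\dots,c_r)\ne0$. This value is a signed sum of values of $h$, one for each bijection from $A$ to the set. Hence $A$ can be coloured bijectively with any admissible set while preserving (5).

Admissible sets have two properties.

(i) *Every $n$-set $T$ contains an admissible set.* A nonzero reduced polynomial cannot vanish on all of $T^r$, and a point where $\omega\ne0$ has distinct coordinates. In particular, if $r=n$, every $n$-set is admissible.

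(ii) *If $S$ is admissible, $y\in S\subseteq T$ and $|T|\ge n+1$, then $(S\setminus\{y\})\cup\{y'\}$ is admissible for some $y'\in T\setminus S$.* Fix $r-1$ arguments of $\omega$ at the elements of $S\setminus\{y\}$. The resulting polynomial in one variable has degree at most $n-1$ and is nonzero at $y$. It is therefore nonzero at some $y'$ among the at least $n$ elements of $T\setminus\{y\}$. It vanishes on $S\setminus\{y\}$, so $y'\notin S$.

*Treating one vertex.* First treat all blocks that consist only of dummies. Then, at each vertex $v$, define $\mathcal F_v$ as follows.

- If $m(v)=0$, put $\mathcal F_v=\{\emptyset\}$. Properties (b) and (c) are trivial.
- If $0<m(v)<n$, then $v$ has one block. Let $\mathcal F_v$ be its family of admissible sets. Then (b) and (c) follow from (i) and (ii).
- If $m(v)\ge n$, let $\mathcal F_v$ consist of all $m(v)$-sets, so that (b) and (c) are trivial.

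In the last case we must check that any chosen $S$ can be used. Colour the short piece, if there is one, with an admissible subset of $S$. Such a subset exists by (i), because $|S|\ge n$. Split the rest of $S$ into $n$-sets and use them on the full pieces in turn. By (i), each is admissible when its turn comes. $\square$

## 4. Distinguishing adjacent vertices

In both proofs of this section we run the procedure of Proposition 6 and colour each vertex when it is visited.

At the current vertex $v$, write $m=m(v)$ and $t=t(v)$. Let $B$ be the set of colours on the back edges of $v$, and let $X=[k]\setminus B$. By (a),
$$|X|=k-b(v)\ge k-s,\qquad |X|-m=k-\deg(v).\tag{6}$$
For every earlier neighbour $u$ of $v$, both $\phi(u)$ and $C(u)$ are already final.

An *option* is a pair $(S,a)$ with $S\in\mathcal F_v$, $S\subseteq X$ and $a\in X\setminus S$. Taking this option means using $S$ on the forward edges of $v$ and setting $\phi(v)=a$. It produces the colour set
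$$C(v)=B\cup S\cup\{a\}.$$
If at every vertex we take an option in which $a$ differs from the colours of the earlier neighbours, the result is a total $k$-colouring.

### Proof of Theorem 1

Here $|X|\ge p+1=n+2>s$. Choose $c\in X$ that is not the colour of an earlier neighbour, and put $T=X\setminus\{c\}$. By (6),
$$|T|\ge n+1,\qquad |T|-m=k-1-\deg(v)\ge0.$$

Suppose first that $\deg(v)=k-1$. Then $|T|=m=t$, so $T\in\mathcal F_v$ by (b). Take the option $(T,c)$. It gives $C(v)=[k]$, which differs from the colour set of every vertex of degree less than $k-1$.

Now suppose that $\deg(v)\le k-2$. Then $|T|\ge t+1$. Put
$$\mathcal G=\{S\in\mathcal F_v:S\subseteq T\},\qquad U=\bigcup_{S\in\mathcal G}S.$$
By (b), $\mathcal G$ is nonempty.

**Claim 1.** $|\mathcal G|\ge|U|$.

This is clear if $m=0$, so assume $m\ge1$. Let $z\in U$, and choose $S\in\mathcal G$ containing $z$. For each $y\in S\setminus\{z\}$, property (c) gives a member of $\mathcal G$ whose intersection with $S$ is $S\setminus\{y\}$. Together with $S$, these are $m$ distinct members containing $z$. Counting incidences gives $m|\mathcal G|\ge m|U|$, which proves the claim.

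Fix $S_0\in\mathcal G$. Call the following options *candidates*:
$$(S,c)\quad\text{for }S\in\mathcal G,\qquad\qquad(S_0,a)\quad\text{for }a\in T\setminus U.$$
By Claim 1, the number of candidates is
$$|\mathcal G|+|T\setminus U|\ge|T|\ge n+1\ge s+1.$$
Each $a\in T\setminus U$ lies in the colour set of exactly one candidate, namely $(S_0,a)$. The colour sets $B\cup S\cup\{c\}$ for $S\in\mathcal G$ are distinct. Hence all the candidates have pairwise distinct colour sets.

Say that an earlier neighbour $u$ *obstructs* a candidate $(S,a)$ if
$$\phi(u)=a\qquad\text{or}\qquad C(u)=B\cup S\cup\{a\}.$$

**Claim 2.** Each earlier neighbour obstructs at most one candidate.

Since $\phi(u)\in C(u)$, the colour set of any candidate obstructed by $u$ contains $\phi(u)$. If $\phi(u)\in T\setminus U$, there is only one such candidate.

If $\phi(u)\notin T\setminus U$, then no candidate has vertex colour $\phi(u)$, because also $\phi(u)\ne c$. So $u$ can obstruct only a candidate whose colour set equals $C(u)$, and there is at most one. This proves the claim.

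There are at most $s$ earlier neighbours and at least $s+1$ candidates. Take an unobstructed candidate. Then $v$ differs from each earlier neighbour both in its colour and in its colour set.

Continuing through the ordering gives the required colouring. $\square$

### Proof of Theorem 3

Let $k=\max\{\Delta^*,2s+p\}$. By (6), $|X|\ge s+n+1$. So at least $n+1\ge s+1$ colours of $X$ appear on no earlier neighbour of $v$. Let $A$ be a set of $s+1$ such colours, and fix $c\in A$. There are three cases.

*Case 1: $m<n$.* Since $|X\setminus A|\ge n$, property (b) gives $S\in\mathcal F_v$ with $S\subseteq X\setminus A$. The $s+1$ options $(S,a)$ with $a\in A$ give distinct sums at $v$. One of them avoids the sums of all earlier neighbours.

*Case 2: $m\ge n$ and $\deg(v)\le k-2$.* By (6), there is a set $T\subseteq X\setminus\{c\}$ of size $m+1$. By (b), every $m$-subset of $T$ belongs to $\mathcal F_v$. The $m+1\ge s+1$ options $(T\setminus\{y\},c)$ with $y\in T$ give distinct sums. Again one of them is suitable.

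*Case 3: $m\ge n$ and $\deg(v)=k-1$.* By (6) and (b), $(X\setminus\{c\},c)$ is an option. It gives $C(v)=[k]$. Here $k\le\Delta+1$, so $k=\Delta^*=\Delta+1$, and every neighbour of $v$ has degree less than $\Delta$. Each neighbour's colour set is therefore a proper subset of $[k]$ and has a smaller sum.

Thus $\chi''_\Sigma(G)\le k$. The last assertion of the theorem follows from (1). $\square$

## 5. List colourings

We use Alon's Combinatorial Nullstellensatz [1] in the following form.

> Let $P$ be a real polynomial of degree $\sum_i d_i$ in which $\prod_i z_i^{d_i}$ has a nonzero coefficient. If $L_i\subseteq\mathbb R$ and $|L_i|>d_i$ for every $i$, then $P$ is nonzero at some point of $\prod_iL_i$.

### Proof of Theorem 4

The lower bounds are trivial. The hypothesis says that $\Delta\ge s+n$. We first prove that $\chi''_\ell(G)\le\Delta+1$.

Keep the blocks and the polynomial $Q$ of Section 3, and add a variable $y_v$ for every vertex. Regard the given lists as subsets of $\mathbb R$, and give each dummy an arbitrary list of size $\Delta+1$.

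*The polynomial.* For a block $D$ belonging to a vertex $v$, let $H_D$ consist of:

- the variable $y_v$;
- the variables of the back edges of $v$;
- the variables of the forward edges of $v$ that lie in earlier blocks.

For a block consisting only of dummies, let $H_D=\emptyset$. Put $r_D=|H_D|$.

If $D$ comes from a full piece, then $r_D+n\le\deg(v)+1$. If $D$ comes from a short piece, it is the first block of $v$, so $r_D\le s+1$. Thus every block satisfies
$$r_D+n-1\le\Delta.\tag{7}$$

Define
$$R_D=\prod_{e\in D}\prod_{z\in H_D}(x_e-z),\qquad J_v=\prod_{\substack{uv\in E(G)\\ u\text{ earlier than }v}}(y_v-y_u)(y_v-x_{uv}),$$
and
$$P=Q\,\prod_D V_DR_D\,\prod_vJ_v.$$
For any two adjacent or incident elements of $G$, the difference of their variables divides $P$. So a point at which $P\ne0$ gives a proper total colouring.

The polynomial $P$ is homogeneous of degree $Nn(n-1)+n\sum_Dr_D+2|E(G)|$. This is also the degree of the monomial
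$$M=\prod_D\prod_{e\in D}x_e^{\,r_D+n-1}\ \prod_vy_v^{\,2b(v)}.$$
Every exponent in $M$ is at most $\Delta$, by (7) and because $2b(v)\le s+n$. It remains to show that $M$ has a nonzero coefficient in $P$.

*The coefficient.* List the blocks and vertex variables as follows. The blocks consisting only of dummies come first. Then, for each vertex $v$ in order, list $y_v$ followed by the blocks of $v$. The factor $V_DR_D$ involves only $D$ and earlier items of this list. The factor $J_v$ involves only $y_v$ and earlier items.

Extract the coefficient of $M$ item by item, in reverse order. We show that at each stage the remaining polynomial has the form
$$f\prod_{D\text{ remaining}}V_DR_D\prod_{y_v\text{ remaining}}J_v,$$
where $f$ is a reduced polynomial in the variables of the remaining blocks. Initially $f=Q$.

Suppose the last remaining item is $y_v$. It occurs only in $J_v$, which is monic of degree $2b(v)$ in $y_v$. Extracting the coefficient of $y_v^{2b(v)}$ simply deletes $J_v$.

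Suppose the last remaining item is a block $D$. Its variables occur only in $fV_DR_D$. By (3), write $\operatorname{Alt}_Df=gV_D$. Both $R_D$ and the target monomial $\prod_{e\in D}x_e^{r_D+n-1}$ are symmetric in the variables of $D$, and $V_D$ is alternating. Averaging over $\operatorname{Sym}(D)$ shows that the required coefficient is the same in $fV_DR_D$ as in
$$\frac1{n!}\,g\,V_D^2R_D.$$
Since $V_D^2$ is homogeneous of degree $n(n-1)$, only the term $\prod_{e\in D}x_e^{r_D}$ of $R_D$ contributes.

The coefficient of $\prod_{e\in D}x_e^{n-1}$ in $V_D^2$ is $(-1)^{\binom n2}n!$. Indeed, each exponent bijection $\alpha$ in one factor pairs with $n-1-\alpha$ in the other, and the product of their signs is $(-1)^{\binom n2}$. Hence this extraction deletes $V_DR_D$ and replaces $f$ by $\pm g$.

At the end, the coefficient of $M$ in $P$ is
$$\pm\frac{\operatorname{Alt}_{D_1}\cdots\operatorname{Alt}_{D_N}Q}{\prod_iV_{D_i}}=\pm\gamma,$$
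which is nonzero by Lemma 5. The Nullstellensatz gives $\chi''_\ell(G)\le\Delta+1$.

*Edge colourings.* Omit the variables $y_v$ and the factors $J_v$. Then $r_D+n\le\deg(v)$ for a full piece, and $r_D\le s$ for every other block. So (7) improves to $r_D+n-1\le\Delta-1$. The same calculation gives $\chi'_\ell(G)\le\Delta$. $\square$
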